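\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\di}{_{(1)}}
\newcommand{\dii}{_{(2)}}
\newcommand{\lu}{\leftharpoonup}
\newcommand{\ld}{\leftharpoondown}
\newcommand{\ru}{\rightharpoonup}
\newcommand{\rd}{\rightharpoondown}

\begin{document}

\title{\bf Integrals and antipodes of finite Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that an arbitrary Hopf algebroid has a non-degenerate integral as soon as one of its four source and target maps is a Frobenius extension. Its antipode is then bijective. The left and the right quasi-Frobenius properties are characterized in the same generality. We then show that finite projectivity alone does not make the antipode bijective: there is a Hopf algebroid which is free of rank one over its base algebra in all four senses, and whose antipode is not surjective. A second example, with involutive antipode, is a left but not a right quasi-Frobenius extension. These examples settle two problems left open in B\"ohm's integral theory \cite{B}.
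\end{abstract}

\section{Introduction}

Let $H$ be a Hopf algebra which is finitely generated and projective over a commutative ring $k$. By the work of Larson and Sweedler \cite{LS} and of Pareigis \cite{Par}:

-- $H$ is a Frobenius $k$-algebra precisely when it contains a non-degenerate integral.

-- The antipode of $H$ is bijective.

-- $H$ is both a left and a right quasi-Frobenius (QF) extension of $k$.

\noindent
Without finiteness the antipode need not be bijective \cite{Tak}. Over a field, noetherianity has recently been shown to suffice \cite{Sci}.

B\"ohm \cite{B} studied these statements for Hopf algebroids, defined as in \cite{BSz} but with a not necessarily bijective antipode. Here the total algebra extends the base algebra in four ways, and carries four module structures over it. We call a Hopf algebroid \emph{finite} if all four modules are finitely generated and projective. For finite Hopf algebroids, Theorem 4.7 of \cite{B} says that each of the four extensions is Frobenius if and only if there is a non-degenerate integral. The printed version of \cite{B} asserted this without finiteness, and the hypothesis was added when the paper was corrected. What remains there for general Hopf algebroids (Corollary 4.8) requires \emph{two} of the extensions to be Frobenius. Two further problems are left open in \cite{B}: whether the antipode of a finite Hopf algebroid is bijective, and whether left and right QF extensions are the same.

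Later work keeps hypotheses of this kind. Chemla's Frobenius theorem for bialgebroids without an antipode (\cite{Che}, Theorem 6.0.4) assumes two finiteness conditions together with both the left and the right Hopf condition, the analogue of a bijective antipode. Schauenburg's results on duals \cite{Sch} treat the two Hopf conditions as separate assumptions.

Our results are as follows.
\begin{itemize}
\item For \emph{every} Hopf algebroid, any one of the four extensions is Frobenius if and only if there is a non-degenerate integral. It suffices to check one of the two conditions defining non-degeneracy (Theorem \ref{frob}).
\item The left and the right QF properties are characterized for every Hopf algebroid (Theorem \ref{qf}). A finite Hopf algebroid over a quasi-Frobenius ring is QF on both sides, and it is Frobenius if that ring is basic (Corollary \ref{basic}).
\item The antipode of a finite Hopf algebroid \emph{need not be bijective} (Theorem \ref{ex1}). It is bijective if the base algebra is artinian (Proposition \ref{artin}).
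\item A finite Hopf algebroid with involutive antipode can be a left QF extension without being a right QF extension (Theorem \ref{ex2}).
\end{itemize}

Section \ref{s2} collects what we use from \cite{B} and shows that the antipode is a ring epimorphism. This is the tool for Sections \ref{s3} and \ref{s4}, on the Frobenius and QF properties. The examples are constructed in Section \ref{s5}.

All algebras are associative and unital over a non-zero commutative ring $k$. Composition of maps is written by juxtaposition. Numbers of statements in \cite{B} refer to the corrected arXiv version.

\section{The antipode as an epimorphism}\label{s2}

A \emph{left bialgebroid} $\A_L=(A,L,s_L,t_L,\gamma_L,\pi_L)$ consists of algebra maps $s_L:L\to A$ and $t_L:L^{op}\to A$ with commuting images, and an $L$-coring structure $(\gamma_L,\pi_L)$ on the bimodule $l\cdot a\cdot l'=s_L(l)t_L(l')a$. The coproduct $\gamma_L(a)=a\di\ot a\dii$ satisfies $a\di t_L(l)\ot a\dii=a\di\ot a\dii s_L(l)$ and is unital and multiplicative. The counit is unital and satisfies
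$\pi_L(a\,s_L\pi_L(b))=\pi_L(ab)=\pi_L(a\,t_L\pi_L(b))$.

A \emph{right bialgebroid} $\A_R=(A,R,s_R,t_R,\gamma_R,\pi_R)$ is the mirror image. Its bimodule is $r\cdot a\cdot r'=a\,t_R(r)s_R(r')$, its coproduct satisfies $s_R(r)a\ui\ot a\uii=a\ui\ot t_R(r)a\uii$, and $\pi_R(s_R\pi_R(a)\,b)=\pi_R(ab)=\pi_R(t_R\pi_R(a)\,b)$.

We denote these bimodules by ${}_LA_L$ and ${}^RA^R$. We also use the left modules ${}^LA$ and ${}_RA$, given by $l\cdot a=a\,t_L(l)$ and $r\cdot a=s_R(r)a$. Tensor products are taken over the actions displayed.

A \emph{Hopf algebroid} $\A=(\A_L,\A_R,S)$ consists of two such structures on the same algebra $A$ and a $k$-linear map $S:A\to A$, subject to:
\begin{itemize}
\item[i)] $s_L\pi_Lt_R=t_R$, $\;t_L\pi_Ls_R=s_R$, $\;s_R\pi_Rt_L=t_L$, $\;t_R\pi_Rs_L=s_L$;
\item[ii)] $(\gamma_L\ot A)\gamma_R=(A\ot\gamma_R)\gamma_L$ and $(\gamma_R\ot A)\gamma_L=(A\ot\gamma_L)\gamma_R$;
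\item[iii)] $S(t_L(l)\,a\,t_L(l'))=s_L(l')S(a)s_L(l)$ and $S(t_R(r)\,a\,t_R(r'))=s_R(r')S(a)s_R(r)$;
\item[iv)] $S(a\di)a\dii=s_R\pi_R(a)$ and $a\ui S(a\uii)=s_L\pi_L(a)$.
\end{itemize}
Put $B=s_L(L)=t_R(R)$ and $C=t_L(L)=s_R(R)$. The four modules ${}_LA$, ${}^RA$, $A_L$, $A^R$ are $A$ regarded as a left and right $B$-module and as a left and right $C$-module. Reversing both the product and the coproducts gives a Hopf algebroid $\A^{op}_{cop}$, in which $s_L$ and $s_R$ exchange roles. If $S$ is bijective, then $\A^{op}$ and $\A_{cop}$ are also Hopf algebroids, with antipode $S^{-1}$.

The duals we need are $\A^*=\Hom_R(A^R,R)$, ${}^*\!\A={}_R\Hom({}^RA,R)$ and ${}_*\A={}_L\Hom({}_LA,L)$. Elements $\phi$, $\psi$, $\rho$ of these, in this order, act on $A$ by
\[
\phi\ru a=a\uii\, t_R\phi(a\ui),\qquad \psi\rd a=a\ui\, s_R\psi(a\uii),\qquad a\ld\rho=t_L\rho(a\dii)\,a\di .
\]
The first two actions commute, by coassociativity. We write $\phi\lu a=\phi(a\,-)$, and regard $\A^*$ as an $R$-$A$ bimodule via $r\cdot\phi\cdot a=r\phi(a\,-)$.

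A \emph{left integral} is an $\ell\in A$ with $a\ell=s_L\pi_L(a)\ell$ for all $a$. A \emph{right integral} is a $\wp\in A$ with $\wp a=\wp\,s_R\pi_R(a)$ for all $a$. A left integral is \emph{non-degenerate} if $\phi\mapsto\phi\ru\ell$ and $\psi\mapsto\psi\rd\ell$ are bijections $\A^*\to A$ and ${}^*\!\A\to A$. Non-degenerate right integrals are the non-degenerate left integrals of $\A^{op}_{cop}$. The left $s$-integrals \emph{on} $\A$ form the right $L$-module
\[
\I=\{\lambda\in\A^*\mid \lambda\ru a=s_R\lambda(a)\ \text{ for all }a\},\qquad \lambda\cdot l=\lambda\lu s_L(l).
\]
Since $\lambda\ru (s_R(r)a)=s_R(r)(\lambda\ru a)$, every $\lambda\in\I$ satisfies $\lambda(s_R(r)a)=r\lambda(a)$.

We use the following results of \cite{B}.
\begin{itemize}
\item[(F1)] (Proposition 2.3.) The map $\pi_Ls_R:R\to L$ is an anti-isomorphism. The antipode is an algebra anti-endomorphism with $St_L=s_L$, $St_R=s_R$ and $\gamma_RS(a)=S(a\dii)\ot S(a\di)$. In particular $S(B)=C$ and $S(C)=B$.
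\item[(F2)] (Lemma 2.5.) For each $\rho\in{}_*\A$ there is a $\psi\in{}^*\!\A$ with $a\ld\rho=\psi\rd a$ for all $a$.
\item[(F3)] (Scholium 2.8 and the lines before it.) If $\ell$ is a left integral, then $S(\ell)$ is a right integral, and
\[
S(a)\ell\ui\ot\ell\uii=\ell\ui\ot a\ell\uii,\qquad a\ell\ui\ot S(\ell\uii)=\ell\ui\ot S(\ell\uii)a .
\]
\item[(F4)] (Scholium 2.10.) If $\lambda\in\I$, then $\lambda S$ lies in $\mathcal J=\{\mu\in{}^*\!\A\mid \mu\rd a=t_R\mu(a)\text{ for all }a\}$. If $S$ is bijective, then $\mathcal J$ is the space $\I$ of $\A_{cop}$.
\item[(F5)] (Theorem 4.2 and Proposition 4.4, as combined in the proof of Corollary 4.5.) If $A^R$ and $A_L$ are finitely generated and projective, then the following map is bijective:
\[
\alpha_L:\I\ot{}^LA\to\A^*,\qquad \lambda\ot a\mapsto\lambda\lu S(a).
\]
\item[(F6)] (Corollary 4.8.) If $s_R$ and $t_R$ are both Frobenius extensions, then non-degenerate left and right integrals exist.
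\end{itemize}

The antipode of a Hopf algebra is known to be an epimorphism even when it is not surjective; see \cite{Chi}. The same holds here.

\begin{lemma}\label{epi}
Let $\A$ be a Hopf algebroid.

1) If an element $m$ of an $A$-$A$ bimodule commutes with $S(A)$, then it commutes with $A$.

2) A $k$-linear map between right $A$-modules which is $S(A)$-linear is $A$-linear.

3) If $f,g:A\to D$ are algebra maps and $fS^n=gS^n$ for some $n$, then $f=g$.
\end{lemma}

\begin{proof}
$\underline{1)}$: By (F1), $m$ commutes with $B$ and $C$. Together with iii), this makes
\[
a\ot b\ot c\ \mapsto\ a\,m\,S(b)\,c=a\,S(b)\,m\,c
\]
a well defined map on $A^R\ot{}^RA_L\ot{}_LA$. By iv), it sends $(A\ot\gamma_L)\gamma_R(a)$ to $a\ui m\,s_R\pi_R(a\uii)=am$. It sends $(\gamma_R\ot A)\gamma_L(a)$ to $s_L\pi_L(a\di)\,m\,a\dii=ma$. These are equal by ii).

$\underline{2)}$: Apply 1) to the bimodule $\Hom_k(M,N)$, with $(afb)(m)=f(ma)b$.

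$\underline{3)}$: For $n=1$, apply 1) to $1\in D$, with $a\cdot d\cdot b=f(a)\,d\,g(b)$. For larger $n$, use induction on the algebra maps $fS,gS:A\to D^{op}$.
\end{proof}

\begin{prop}\label{artin}
The antipode is bijective if one of the modules ${}_LA$, ${}^RA$, $A_L$, $A^R$ has finite length. It is also bijective if $A$ is a finitely generated $k$-module.
\end{prop}

\begin{proof}
The algebra endomorphism $T=S^2$ maps $B$ onto $B$ and $C$ onto $C$. Hence the kernels and images of its powers are submodules in all four senses. In the first case both chains stabilize, so $A=\ker T^n\oplus T^n(A)$ for some $n\geq1$. The projection $p$ onto the subalgebra $T^n(A)$ along the ideal $\ker T^n$ is an algebra map with $pT^n=T^n$. By Lemma \ref{epi}, $p=\id$. Thus $T$, and hence $S$, is bijective.

In the second case, let $\mathfrak m$ be a maximal ideal of $k$. The map induced by $T$ on the finite dimensional algebra $A/\mathfrak mA$ is again an epimorphism, so it is bijective by the same argument. By Nakayama's lemma $T$ is surjective. A surjective endomorphism of a finitely generated module over a commutative ring is bijective.
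\end{proof}

\section{The Frobenius property}\label{s3}

The extension $s_R:R\to A$ is \emph{Frobenius} if $A^R$ is finitely generated and projective and $\A^*\cong A$ as $R$-$A$ bimodules. Equivalently, there are an $R$-$R$ bimodule map $\lambda:{}_RA^R\to R$ and an element $u\ot v\in A^R\ot{}_RA$ (summation understood) with
\[
s_R\lambda(au)\,v=a=u\,s_R\lambda(va)\qquad\text{for all }a\in A.
\]
This condition is left-right symmetric. It forces $A^R$ and $A_L$ to be finitely generated and projective, but a priori it says nothing about ${}_LA$ and ${}^RA$. In \cite{B} those two modules are needed to apply the Fundamental Theorem to a second Hopf module structure on $\A^*$. Lemma \ref{epi} lets us avoid that step.

For a right $L$-module $N$, let $F(N)=N\ot{}_LA$, an $R$-$A$ bimodule via $r\cdot(n\ot a)\cdot b=n\ot s_R(r)ab$. Thus $F(L)\cong A$. For an $R$-$A$ bimodule $M$, let $G(M)=M\ot_AL$, where $a\cdot l=\pi_L(a\,s_L(l))$. We regard the left $R$-module $G(M)$ as a right $L$-module via the anti-isomorphism $\pi_Ls_R$. On $L$, the element $s_L(l)$ acts as left multiplication by $l$, and $s_R(r)$ acts as right multiplication by $\pi_Ls_R(r)$. Therefore
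\begin{equation}\label{GF}
GF(N)\cong N\qquad\text{as right $L$-modules.}
\end{equation}

\begin{prop}\label{key}
Let $\A$ be a Hopf algebroid in which $A^R$ and $A_L$ are finitely generated and projective.

1) The map $\alpha_R:F(\I)\to\A^*$, $\lambda\ot a\mapsto\lambda\lu a$, is an isomorphism of $R$-$A$ bimodules. Hence $\I\cong G(\A^*)$.

2) If $\I$ is a generator of the category of right $L$-modules, then $S$ is bijective and $\A$ is finite.
\end{prop}

\begin{proof}
$\underline{1)}$: The map $\alpha_R$ is right $A$-linear. It is left $R$-linear because the elements of $\I$ are. By iii), $S$ is an $L$-module map ${}^LA\to{}_LA$, and $\alpha_L=\alpha_R(\I\ot S)$. Using (F5), define
\[
\kappa=(\I\ot S)\,\alpha_L^{-1}:\A^*\to F(\I),\qquad \lambda\lu S(a)\mapsto\lambda\ot S(a).
\]
Then $\alpha_R\kappa=\id$. Since $S$ is anti-multiplicative, $\kappa$ is right $S(A)$-linear. By Lemma \ref{epi} it is right $A$-linear. So $\kappa\alpha_R(\lambda\ot a)=\kappa(\lambda)\cdot a=\lambda\ot a$, and $\kappa$ is the inverse of $\alpha_R$.

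$\underline{2)}$: By 1), $\I\ot S=\kappa\alpha_L$ is bijective. If $L$ is a direct summand of $\I^n$, then $S=L\ot S$ is a direct summand of the bijection $\I^n\ot S$. So $S$ is an anti-automorphism of $A$ taking $C$ onto $B$. It carries the finiteness of $A^R$ and $A_L$ over to ${}_LA$ and ${}^RA$.
\end{proof}

\begin{theorem}\label{frob}
For an arbitrary Hopf algebroid $\A$, the following are equivalent.

1.a) $s_R:R\to A$ is a Frobenius extension.

1.b) $t_R:R^{op}\to A$ is a Frobenius extension.

1.c) $s_L:L\to A$ is a Frobenius extension.

1.d) $t_L:L^{op}\to A$ is a Frobenius extension.

2) $A^R$ and $A_L$ are finitely generated and projective, and $\I\cong L$ as right $L$-modules.

3.a) There is a left integral $\ell$ for which $\F:\A^*\to A$, $\phi\mapsto\phi\ru\ell$, is bijective.

3.b) There is a right integral $\wp$ for which ${}_*\A\to A$, $\rho\mapsto\wp\ld\rho$, is bijective.

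4.a) There is a non-degenerate left integral.

4.b) There is a non-degenerate right integral.

\noindent If they hold, then $S$ is bijective and $\A$ is finite.
\end{theorem}

\begin{proof}
$\underline{1.a)\Leftrightarrow1.d)}$ and $\underline{1.b)\Leftrightarrow1.c)}$: The first two maps are injective with image $C$, and the other two are injective with image $B$.

$\underline{1.a)\Leftrightarrow2)}$: Under either condition Proposition \ref{key} applies. If $\A^*\cong A$, then $\I\cong G(A)\cong L$. If $\I\cong L$, then $\A^*\cong F(L)\cong A$.

$\underline{1.a)\Rightarrow1.b),4.a),4.b)}$: By 2) and Proposition \ref{key}, $S$ is bijective and $\A$ is finite. The anti-automorphism $S$ takes the Frobenius extension $C\subseteq A$ to $B\subseteq A$. This gives 1.b), and (F6) applies.

$\underline{4.a)\Rightarrow3.a)}$ holds by definition.

$\underline{3.a)\Rightarrow1.a)}$: We start as in the proof of (\cite{B}, Theorem 4.7). Put $\lambda=\F^{-1}(1)$ and $u\ot v=\ell\ui\ot S(\ell\uii)$, so that $S\F(\phi)=s_R\phi(u)\,v$. By (F3),
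\begin{equation}\label{half}
\F(\lambda\lu S(a))=a,\qquad S\F(\lambda\lu a)=s_R\lambda(au)\,v=a .
\end{equation}
The first identity shows that $S$ is injective, and the second that it is surjective. Thus $S\F:\A^*\to A$ is an isomorphism of $R$-$A$ bimodules, with inverse $a\mapsto\lambda\lu a$. In particular, $\lambda$ is an $R$-$R$ bimodule map. Let $w=u\,s_R\lambda(v)$. By (F3), $u\,s_R\lambda(va)=aw$, so it remains to prove that $w=1$. This is where \cite{B} uses the projectivity of $A^R$, which we do not have.

The element $\wp=S(\ell)=S\F(\pi_R)$ is a right integral with $\lambda\lu\wp=\pi_R$. So $\lambda(\wp)=1$, and
\[
\pi_R(w)=\pi_R(u)\lambda(v)=\lambda\big(S\F(\pi_R)\big)=1 .
\]
Therefore $\wp=\wp w=u\,s_R\lambda(v\wp)=\psi\rd\ell$, where $\psi=\lambda(S(-)\wp)\in{}^*\!\A$. Since the two actions commute,
\[
\lambda\ru\wp=\psi\rd(\lambda\ru\ell)=\psi\rd1=s_R\lambda(\wp)=1 .
\]
Now let $\rho=\pi_Lt_R\lambda S$, which belongs to ${}_*\A$ by i) and iii). By (F1),
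\[
S(\ell\ld\rho)=S(\ell\di)\;t_R\lambda S(\ell\dii)=\lambda\ru S(\ell)=1 ,
\]
so $\ell\ld\rho=1$. By (F2) there is a $\psi'\in{}^*\!\A$ with $\psi'\rd\ell=1$. Then $\mu=\psi'S^{-1}$ is a left $R$-module map ${}_RA\to R$ with $u\,s_R\mu(v)=1$. Applying $\mu$ to the second identity in \eqref{half} gives
\[
\mu(a)=\lambda(au)\mu(v)=\lambda\big(au\,s_R\mu(v)\big)=\lambda(a).
\]
Hence $w=u\,s_R\mu(v)=1$.

$\underline{4.b)\Rightarrow3.b)\Rightarrow1.c)\Rightarrow1.a)}$: These are the implications $4.a)\Rightarrow3.a)\Rightarrow1.a)\Rightarrow1.c)$ for $\A^{op}_{cop}$.
\end{proof}

The finiteness clause in 2) cannot be omitted. The algebra of an infinite group over a field has $\I\cong k$ and is not Frobenius.

\section{Left and right quasi-Frobenius extensions}\label{s4}

Following M\"uller \cite{Mul}, $s_R$ is \emph{right QF} if $A^R$ is finitely generated and projective and the $R$-$A$ bimodule $A$ is a direct summand of some $(\A^*)^n$. It is \emph{left QF} if the opposite extension is right QF. Either condition makes both $A^R$ and $A_L$ finitely generated and projective, since duals of such modules have the same property. By taking $R$-duals, $s_R$ is left QF if and only if these two modules are finitely generated and projective and $\A^*$ is a direct summand of some $A^n$.

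For finite Hopf algebroids, the first half of the next theorem is contained in (\cite{B}, Theorem 5.2).

\begin{theorem}\label{qf}
For an arbitrary Hopf algebroid $\A$, the following are equivalent.

1.a) $s_R$ is a left QF extension.

1.b) $A^R$, $A_L$ and $\I$ are finitely generated and projective.

1.c) $A^R$ and $A_L$ are finitely generated and projective, and $\I$ is flat.

\noindent The following are also equivalent, and they imply that $\A$ is finite.

2.a) $s_R$ is a right QF extension.

2.b) $A^R$ and $A_L$ are finitely generated and projective, and $\I$ is a generator.

2.c) $S$ is bijective and $s_L$ is a left QF extension.
\end{theorem}

\begin{proof}
$\underline{1.a)\Leftrightarrow1.b)}$ and $\underline{2.a)\Leftrightarrow2.b)}$: Proposition \ref{key} applies under each of these conditions. The additive functors $F$ and $G$ exchange $L$ with $A$ and $\I$ with $\A^*$. So $\A^*$ is a summand of $A^n$ exactly when $\I$ is a summand of $L^n$. Likewise, $A$ is a summand of $(\A^*)^n$ exactly when $L$ is a summand of $\I^n$.

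$\underline{1.b)\Leftrightarrow1.c)}$: It suffices to show that $\I$ is finitely presented. The left ideal $\ker\pi_L$ is a direct summand of $A_L$, so it is finitely generated. Tensoring $\A^*$ with an exact sequence $A^n\to A\to L\to0$ of left $A$-modules gives an exact sequence $(\A^*)^n\to\A^*\to G(\A^*)\to0$ of left $R$-modules. Here $\A^*$ is finitely generated and projective, and $G(\A^*)\cong\I$.

$\underline{2.a)\Leftrightarrow2.c)}$: By 2.b) and Proposition \ref{key}, 2.a) implies that $S$ is bijective and $\A$ is finite. A bijective antipode identifies $B\subseteq A$ with the opposite of $C\subseteq A$.
\end{proof}

The statements for $s_L$ follow by passing to $\A^{op}_{cop}$.

At the end of Section 4 of \cite{B} it is asked which base algebras force the Frobenius property. For weak Hopf algebras this was answered by Iovanov and Kadison \cite{IK}. We obtain a sufficient condition which allows non-semisimple bases. Recall that a quasi-Frobenius \emph{ring} is an artinian self-injective ring. It is \emph{basic} if the indecomposable summands of its regular module are pairwise non-isomorphic.

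\begin{cor}\label{basic}
Suppose that $L$ is a quasi-Frobenius ring and that $A^R$ and $A_L$ are finitely generated and projective. Then all four extensions are left and right QF. If $L$ is basic, they are Frobenius.
\end{cor}

\begin{proof}
By Proposition \ref{artin}, $S$ is bijective, so $\A$ is finite. We show that $\I$ is faithful. By (F5) for $\A_{cop}$, we can write $\pi_R=\sum_i\mu_i(a_i\,-)$ with $\mu_i\in\mathcal J$. By (F4) for $\A_{cop}$, $\lambda_i=\mu_iS^{-1}$ lies in $\I$. If $\I\cdot l=0$, then
\[
\pi_Rt_L(l)=\sum_i\mu_i(a_it_L(l))=\sum_i\lambda_i(s_L(l)S(a_i))=0 ,
\]
and so $l=0$. A faithful module over a quasi-Frobenius ring is a generator, so $s_R$ is right QF by Theorem \ref{qf}. The same argument for $\A^{op}$ shows that $s_R$ is left QF. The antipode transfers both properties to $B\subseteq A$.

Now let $L$ be basic. The generator $\I$ is finitely generated, so $\I\cong L\oplus N$ by the Krull--Schmidt theorem. Then $\A^*\cong A\oplus F(N)$. Duality over a quasi-Frobenius ring preserves length, so
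\[
\mathrm{length}(A^R)=\mathrm{length}({}_RA)+\mathrm{length}({}_RF(N)).
\]
The same formula for $\A^{op}$ gives $\mathrm{length}({}_RA)\geq\mathrm{length}(A^R)$. Thus $F(N)=0$, and $N=0$ by \eqref{GF}. Theorem \ref{frob} applies.
\end{proof}

Neither assumption on $L$ can be dropped, by the example closing \cite{B} and the examples in \cite{IK}.

\section{Hopf algebroids of relations}\label{s5}

By Proposition \ref{artin}, a finite Hopf algebroid with non-bijective antipode needs a large base algebra. We use monoid algebras of binary relations on an infinite set. Relations can be contracted over infinite index sets, and several indices can be coded by one. The latter is what makes the total algebra free of rank one.

The index calculus below is the usual one in the category of sets and relations. The set $\Gamma$ is modelled on the coend of Tannaka reconstruction (cf.\ \cite{Hai}), and the ordered monoid in Theorem \ref{ex1} is a pregroup in the sense of Lambek \cite{Lam}. No results from these sources are needed.

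Let $\Omega$ be a countable poset with an automorphism $\theta$. Let $\C$ be a monoid of monotone maps $\Omega\to\Omega$, ordered pointwise. A map $\tau^\vee$ is \emph{right adjoint} to $\tau$ if $\tau x\leq y\Leftrightarrow x\leq\tau^\vee y$. We assume:
\begin{itemize}
\item[(C1)] Each $\tau\in\C$ has a right adjoint $\tau^\vee\in\C$, and $\theta\tau\theta^{-1}$ is right adjoint to $\tau^\vee$.
\item[(C2)] For $x,y\in\Omega$, the set $\{\tau\in\C\mid\tau x\leq y\}$ is empty or has a greatest element, and the set $\{\tau\in\C\mid y\leq\tau x\}$ is empty or has a least element.
\item[(C3)] For some $o\in\Omega$, both extremal elements for $x=y=o$ are the identity.
\end{itemize}
Let $X=\Omega\times\mathbb N$, preordered through the first factor, with $\theta$ and $\C$ acting on that factor. Write $\bar x=\theta x$, and put
\[
\Gamma=\{(x,y,u,v)\in X^4\mid x\leq\tau u\text{ and }\tau v\leq y\text{ for some }\tau\in\C\}.
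\]
We call such a $\tau$ a \emph{witness} for $(x,y,u,v)$. As a relation between the pairs $(x,y)$ and $(u,v)$, $\Gamma$ is transitive, because witnesses can be composed. It contains every quadruple with $x\leq u$ and $v\leq y$.

\begin{lemma}\label{gamma}
Let $(x,y,u,v)\in\Gamma$ have witness $\tau$.

1) $(v,\bar u,y,\bar x)\in\Gamma$, with witness $\tau^\vee$.

2) If $u=v$, then $x\leq y$. If $y=\bar x$, then $v\leq\bar u$.

3) For each $p\in X$ there is a $q$ with $(x,q,u,p),(q,y,p,v)\in\Gamma$.

4) For each $q\in X$ there is a $p$ with $(x,\bar q,u,\bar p),(q,y,p,v)\in\Gamma$.

\noindent Moreover:

5) Single out one of the four coordinates, and let $W$ be the set of triples of values of the other three which extend to an element of $\Gamma$. There is a bijection $m:W\to X$ such that the extensions of $w\in W$ are exactly the elements $\leq m(w)$ (for the coordinates $x$ and $v$), or exactly the elements $\geq m(w)$ (for $y$ and $u$).
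\end{lemma}

\begin{proof}
By (C1),
\begin{equation}\label{adj}
x\leq\tau u\ \Leftrightarrow\ \tau^\vee\bar x\leq\bar u,\qquad\qquad \tau v\leq y\ \Leftrightarrow\ v\leq\tau^\vee y .
\end{equation}
This gives 1) and the second half of 2). The first half of 2) is clear. In 3), take $q=\tau p$. In 4), take $\bar p=\tau^\vee\bar q$; then $\tau\bar p\leq\bar q$ and $q\leq\tau p$ by \eqref{adj}. In both cases $\tau$ witnesses the two quadruples.

For 5), first fix $y,v$ and let $\tau$ be greatest with $\tau v\leq y$, if there is any such element. Then $(x,y,u,v)\in\Gamma$ if and only if $x\leq\tau u$, that is, $\theta^{-1}\tau^\vee\theta x\leq u$. Next fix $x,u$ and let $\tau$ be least with $x\leq\tau u$. Then $(x,y,u,v)\in\Gamma$ if and only if $\tau v\leq y$, that is, $v\leq\tau^\vee y$. So every non-empty set of extensions is a principal down-set or up-set, as claimed.

By (C3), taking the fixed pair in $\{o\}\times\mathbb N$, each principal set arises from infinitely many triples. The triples giving it and the elements generating it therefore form two countably infinite sets. Choosing a bijection between them, for each principal set, defines $m$.
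\end{proof}

For a set $Y$, let $[Y]$ be the free $k$-module whose basis is the set of \emph{all subsets} of $Y$. Put
\[
L=[\{(x,y)\in X^2\mid x\leq y\}],\qquad R=[\{(x,y)\in X^2\mid x\geq y\}],\qquad A=[\Gamma].
\]
We give all formulae on basis elements and extend them multilinearly. The symbols $l^x_y$ and $a^{xy}_{uv}$ stand for the statements $(x,y)\in l$ and $(x,y,u,v)\in a$, and $\delta^x_y$ stands for $x=y$. Juxtaposition means conjunction, and a repeated index is existentially quantified. Composition of relations,
\[
(ll')^x_y=l^x_p\,{l'}^p_y,\qquad (rr')^x_y=r^x_p\,{r'}^p_y,\qquad (ab)^{xy}_{uv}=a^{xy}_{pq}\,b^{pq}_{uv},
\]
makes $L$, $R$ and $A$ into $k$-algebras. Define
\begin{align*}
s_L(l)^{xy}_{uv}&=l^x_u\,\delta^y_v, & t_L(l)^{xy}_{uv}&=\delta^x_u\,l^v_y, & \pi_L(a)^x_y&=a^{xy}_{pp},\\
s_R(r)^{xy}_{uv}&=\delta^x_u\,r^y_v, & t_R(r)^{xy}_{uv}&=r^{\bar u}_{\bar x}\,\delta^y_v, & \pi_R(a)^{\bar u}_v&=a^{p\bar p}_{uv},
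\end{align*}
and
\[
S(a)^{v\bar u}_{y\bar x}=a^{xy}_{uv}.
\]
By parts 1) and 2) of Lemma \ref{gamma}, $S$, $\pi_L$ and $\pi_R$ take values in $A$, $L$ and $R$.

\begin{prop}\label{constr}
With the coproducts \eqref{cop} below, these data form a Hopf algebroid. Each of the modules ${}_LA$, $A_L$, ${}^RA$, $A^R$ is free of rank one.
\end{prop}

\begin{proof}
\underline{The modules.} The maps $s_L,s_R$ are algebra homomorphisms and $t_L,t_R$ are anti-homomorphisms. We have $s_L(L)=t_R(R)$ and $t_L(L)=s_R(R)$, and these two subalgebras commute. Also $\pi_Ls_L=\pi_Lt_L=\id$ and $\pi_Rs_R=\pi_Rt_R=\id$. So the counits are unital and axiom i) holds. The bimodules ${}_LA_L$ and ${}^RA^R$ are
\begin{equation}\label{act}
(l\cdot a\cdot l')^{xy}_{uv}=l^x_p\,a^{pq}_{uv}\,{l'}^q_y,\qquad
(r\cdot a\cdot r')^{xy}_{uv}=r^{\bar u}_{\bar p}\,a^{xy}_{pq}\,{r'}^q_v ,
\end{equation}
and the counits are visibly bimodule maps.

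Each of the four actions involves one coordinate. Let $g\subseteq\Gamma$ be the graph of the bijection $m$ which Lemma \ref{gamma} provides for that coordinate. For the first coordinate, for instance,
\[
(l\cdot g)^{xy}_{uv}=l^x_{m(y,u,v)}\quad\text{for }(y,u,v)\in W.
\]
Thus $l\mapsto l\cdot g$ is a bijection from the basis of $L$ to the basis of $A$. The other three cases are the same. So each of the four modules is free on its $g$.

\underline{Tensor products.} Let $Y$ be a set of tuples which is closed under increasing one chosen coordinate. Then $[Y]$ is a right $L$-module by composition in that coordinate. Contracting it with the first coordinate of $\Gamma$ defines a map $[Y]\ot{}_LA\to[Y\circ\Gamma]$, where $\circ$ denotes the contraction. This map is an isomorphism. Indeed, ${}_LA$ is free on $g$, we have $Y\circ\Gamma=Y\circ g$, and contraction with $g$ only relabels the chosen coordinate by $m^{-1}$.

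The same argument applies to tensoring with ${}^RA$. Hence we may identify $A_L\ot{}_LA$ and $A^R\ot{}^RA$ with modules of the form $[Y]$, via
\[
(a\ot b)^{xy'}_{uv,u'v'}=a^{xq}_{uv}\,b^{qy'}_{u'v'}\qquad\text{and}\qquad
(a\ot b)^{xy,x'y'}_{uv'}=a^{xy}_{u\bar p}\,b^{x'y'}_{pv'}
\]
respectively. Iterating, we identify the threefold tensor products in the same way. Every basis element of these modules is an elementary tensor of basis elements of $A$. Define
\begin{equation}\label{cop}
\gamma_L(a)^{xy'}_{uv,u'v'}=a^{xy'}_{uv'}\,\delta^v_{u'},\qquad
\gamma_R(a)^{xy,x'y'}_{uv'}=a^{xy'}_{uv'}\,\delta^y_{\bar x'} .
\end{equation}
By parts 3) and 4) of Lemma \ref{gamma}, these are elements of $A_L\ot{}_LA$ and $A^R\ot{}^RA$.

\underline{Coassociativity and axiom ii).} By \eqref{act}, $\gamma_L$ is $L$-$L$ bilinear and right $R$-linear for $A^R$, and it is left $R$-linear for ${}^RA$. Symmetrically, $\gamma_R$ respects all four actions. In each of the four identities to be checked, both sides send $a$ to $a^{xy''}_{uv''}$ multiplied by one factor for each tensor sign. The first factor is $\delta^v_{u'}$ or $\delta^y_{\bar x'}$, and the second is $\delta^{v'}_{u''}$ or $\delta^{y'}_{\bar x''}$, according as that tensor product is over $L$ or over $R$.

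\underline{Counitality.} We have
\begin{align*}
(s_L\pi_L(a)\,b)^{xy'}_{u'v'}&=(a\ot b)^{xy'}_{pp,u'v'}, &
(t_L\pi_L(b)\,a)^{xy'}_{uv}&=(a\ot b)^{xy'}_{uv,pp},\\
(b\,t_R\pi_R(a))^{x'y'}_{uv'}&=(a\ot b)^{p\bar p,x'y'}_{uv'}, &
(a\,s_R\pi_R(b))^{xy}_{uv'}&=(a\ot b)^{xy,p\bar p}_{uv'} .
\end{align*}
Replacing $a\ot b$ on the right by the appropriate coproduct of an element $c$ gives $c$ in each case.

\underline{Compatibility with the product.} Both coproducts send $1$ to $1\ot1$. Furthermore,
\begin{align*}
(a\di b\ot a\dii c)^{xy'}_{uv,u'v'}&=a^{xy'}_{pq}\,(b\ot c)^{pq}_{uv,u'v'},\\
(ba\ui\ot ca\uii)^{xy,x'y'}_{uv'}&=(b\ot c)^{xy,x'y'}_{pq}\,a^{pq}_{uv'} .
\end{align*}
The right hand sides depend only on the class of $b\ot c$ in the tensor product over $L$ or $R$. Comparing $t_L(l)\ot1$ with $1\ot s_L(l)$ gives $a\di t_L(l)\ot a\dii=a\di\ot a\dii s_L(l)$. Comparing $s_R(r)\ot1$ with $1\ot t_R(r)$ gives its mirror image. Taking for $b\ot c$ a coproduct \eqref{cop} gives multiplicativity. Finally,
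\[
\pi_L(ab)^x_y=a^{xy}_{pq}\,\pi_L(b)^p_q,\qquad \pi_R(ab)^{\bar u}_v=\pi_R(a)^{\bar p}_q\,b^{pq}_{uv}.
\]
So $\pi_L(ab)$ depends on $b$ only through $\pi_L(b)$, and $\pi_R(ab)$ depends on $a$ only through $\pi_R(a)$. This gives the remaining counit axioms.

\underline{The antipode.} From its formula, $S$ is anti-multiplicative, $St_L=s_L$ and $St_R=s_R$. This gives iii). We also have
\[
(S(a)b)^{v\bar u}_{u'v'}=(a\ot b)^{p\bar p}_{uv,u'v'},\qquad
(aS(b))^{xy}_{y'\bar x'}=(a\ot b)^{xy,x'y'}_{pp}.
\]
Substituting \eqref{cop}, we obtain
\begin{align*}
(S(a\di)a\dii)^{v\bar u}_{u'v'}&=a^{p\bar p}_{uv'}\,\delta^v_{u'}=s_R\pi_R(a)^{v\bar u}_{u'v'},\\
(a\ui S(a\uii))^{xy}_{y'\bar x'}&=a^{xy'}_{pp}\,\delta^y_{\bar x'}=s_L\pi_L(a)^{xy}_{y'\bar x'},
\end{align*}
which is iv).
\end{proof}

On witnesses the antipode acts by $\tau\mapsto\tau^\vee$. To make it non-surjective, we choose $\C$ closed under right adjoints but not under left adjoints.

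\begin{theorem}\label{ex1}
Over every non-zero commutative ring $k$ there is a Hopf algebroid in which ${}_LA$, $A_L$, ${}^RA$ and $A^R$ are all free of rank one, and whose antipode is injective but not surjective.
\end{theorem}

\begin{proof}
Let $\Omega$ be the monoid of monotone maps $\mathbb Z\to\mathbb Z$ which move only finitely many integers, ordered pointwise. It is countable. For $f\in\Omega$, the maps
\[
f^\vee(n)=\max\{i\mid f(i)\leq n\},\qquad {}^\vee\!f(n)=\min\{i\mid f(i)\geq n\}
\]
belong to $\Omega$. They satisfy $ff^\vee\leq1\leq f^\vee f$ and ${}^\vee\!ff\leq1\leq f\,{}^\vee\!f$. The two operations are mutually inverse, and each reverses the order and the product. So $\theta(f)=f^{\vee\vee}$ is an automorphism of the ordered monoid $\Omega$. Let
\[
\C=\{\tau\in\Omega\mid\tau(n)=n\text{ for all }n\geq0\},
\]
acting on $\Omega$ by left multiplication.

(C1): If $\tau\in\C$ and $n\geq0$, then $\tau(i)\leq n$ exactly when $i\leq n$. So $\tau^\vee\in\C$. Multiplication by $\tau^\vee$ is right adjoint to multiplication by $\tau$, and $\theta\tau\theta^{-1}$ is multiplication by $\tau^{\vee\vee}$.

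(C2): We have $\tau x\leq y\Leftrightarrow\tau\leq y\,{}^\vee x$, and $y\leq\tau x\Leftrightarrow yx^\vee\leq\tau$. So it suffices to consider the elements of $\C$ below, or above, a given $f\in\Omega$. If some element of $\C$ is below $f$, then $f(n)\geq n$ for $n\geq0$, and the greatest one takes the value $\min(f(n),0)$ at $n<0$. If some element of $\C$ is above $f$, then $f(n)\leq n$ for $n\geq0$, and the least one takes the value $f(n)$ at $n<0$.

(C3) holds with $o=1$.

So Proposition \ref{constr} applies. The antipode is induced by the injection $(x,y,u,v)\mapsto(v,\bar u,y,\bar x)$ of $\Gamma$ into itself. Hence it is injective, and its image is spanned by the subsets of the image of this injection. By Lemma \ref{gamma}, each quadruple in that image has a witness of the form $\tau^\vee$ with $\tau\in\C$.

Let $\sigma\in\C$ send $-1$ to $0$ and fix all other integers. A quadruple lying over $(\sigma,\sigma,1,1)\in\Omega^4$ belongs to $\Gamma$, and its only witness is $\sigma$. If $\sigma=\tau^\vee$, then $\tau={}^\vee\sigma$. But ${}^\vee\sigma(0)=-1$, so ${}^\vee\sigma\notin\C$. Thus the singleton of this quadruple is a basis element of $A$ outside $S(A)$.
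\end{proof}

\begin{theorem}\label{ex2}
Over every non-zero commutative ring $k$ there is a Hopf algebroid in which ${}_LA$, $A_L$, ${}^RA$ and $A^R$ are all free of rank one, $S^2=\id$, and the extension $s_R:R\to A$ is left QF but not right QF.
\end{theorem}

\begin{proof}
Let $\Omega=\mathbb Z\times\{0,1,2,\dots\}$, ordered lexicographically, and let $\theta=\id$. Let $\C=\{z^n\mid n\in\mathbb Z\}$, where $z(i,j)=(i+1,j)$. Conditions (C1)--(C3) hold, with $\tau^\vee=\tau^{-1}$. Since $\theta=\id$, the Hopf algebroid of Proposition \ref{constr} has $S^2=\id$.

Let $d(x,u)$ be the least $n$ with $x\leq z^nu$. Then $(x,y,u,v)\in\Gamma$ if and only if $v\leq z^{-d(x,u)}y$. So $A^R$ is free on the graph $g$ of a bijection $m:X^3\to X$ for which $m(x,y,u)$ and $z^{-d(x,u)}y$ lie over the same point of $\Omega$.

Put $\nu(i,j)=(i-1,j+1)$, the successor of $z^{-1}(i,j)$, and let $\nu$ act on the first factor of $X$. It is a bijection from $X$ onto the set $X'$ of points with $j\geq1$. We have
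\[
\nu u\leq z^nx\ \Leftrightarrow\ z^nx\not\leq z^{-1}u\ \Leftrightarrow\ n\geq-d(x,u).
\]
Thus $d(\nu u,x)=-d(x,u)$, and therefore
\begin{equation}\label{dual}
(\nu u,q,x,y)\in\Gamma\ \Leftrightarrow\ m(x,y,u)\leq q .
\end{equation}

Define $\lambda(a)^q_v=a^{\nu u,q}_{uv}$. A witness $z^n$ for $(\nu u,q,u,v)$ has $n\geq0$, so $v\leq q$. Hence $\lambda$ takes values in $R$, and it is an $R$-$R$ bimodule map ${}_RA^R\to R$. Let $e\in L$ be the identity relation of $X'$. Then $s_L(e)A$ has as a basis the subsets of $\Gamma$ with all first coordinates in $X'$. Consider the $R$-$A$ bimodule map
\[
s_L(e)A\to\A^*,\qquad b\mapsto\lambda\lu b .
\]
Compose it with the bijection $\A^*\to R$ given by evaluation at $g$. The composite satisfies
\[
\lambda(bg)^q_{m(x,y,u)}=b^{\nu u,q}_{xy},
\]
so by \eqref{dual} it is a bijection between the two bases. Hence $\A^*\cong s_L(e)A\cong F(eL)$. By \eqref{GF} and Proposition \ref{key}, $\I\cong eL$.

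The module $eL$ is finitely generated and projective, so $s_R$ is left QF by Theorem \ref{qf}. If $eL$ were a generator, we would have $LeL=L$. This ideal is spanned by the basis elements $lel'$, so one of them would be the identity relation of $X$. But $(x,x)\in lel'$ implies $x\leq p\leq x$ for some $p\in X'$, which is impossible for $x\notin X'$. So $\I$ is not a generator, and $s_R$ is not right QF.
\end{proof}

Two questions remain open. We do not know whether the antipode is bijective whenever $s_R$ is \emph{left} QF, or whether Proposition \ref{artin} extends to finite Hopf algebroids over noetherian base algebras.

\end{document}
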